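\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,wasysym,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\ft{{\mathfrak t}}
\def\fa{{\mathfrak a}}
\def\cC{{\mathcal C}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\del{\partial}
\def\Mbar{\overline{M}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\def\endrk{\hfill$\hexagon$}

\begin{document}
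\title[Nonabelian hypergeometric $D$-modules]{Singularities and holonomicity of\\ nonabelian hypergeometric $D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A representation with trivial determinant of a connected reductive group determines a hypergeometric $D$-module, which is $A$-hypergeometric when the group is a torus. These modules are regular holonomic. Assuming only that the Coulomb locus is proper, we find their ranks and, for generic parameters, their non-apparent singularities. A point is such a singularity exactly when the number of isolated Bethe vacua drops there, and exactly when some correlator fails to extend. We deduce a form of the Coulomb branch rule of Hori and Tong that includes mixed branches, and we show that the rule needs a correction along the root hyperplanes.
\end{abstract}
\maketitle

\section{Introduction}

The singular locus of a regular $A$-hypergeometric system is the zero set of the principal $A$-determinant~\cite{GKZ}. Berkesch Zamaere, Matusevich, and Walther extended this description to all holonomic binomial $D$-modules~\cite{BMW}. These systems are all built from representations of tori. This article determines the singular locus when the torus is replaced by an arbitrary connected reductive group.

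Let $G$ be a connected complex reductive group of rank $r$, with Cartan subalgebra $\ft$, cocharacter lattice $Y\subseteq\ft$, and Weyl group $W$. Let $\varpi$ be the product of the positive roots. Let $V=V_1\oplus\cdots\oplus V_p$ be a faithful representation with trivial determinant, where the $V_i$ are irreducible and nontrivial. Its nonzero weights, with multiplicity, are $b_1,\dots,b_n$, so $\sum b_j=0$. We regard $c\in\CC^p$ as the vector in $\CC^n$ whose $j$th entry is the parameter of the summand containing $b_j$. We call $c$ \emph{generic} if its $p$ coordinates are algebraically independent over $\QQ$.

The dual torus $T^\vee=\Spec\CC[Y]$ has monomials $x^\lambda$ for $\lambda\in Y$. Fix a connected component $Z$ of the subgroup on which $x^{\alpha^\vee}=1$ for every coroot $\alpha^\vee$. In the gauged linear sigma model of $(G,V)$, the variety $Z$ is the space of K\"ahler parameters, and the central charges of branes are Mellin--Barnes integrals~\cite{HR}
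\begin{equation}\label{eq:MB}
\int \varpi(s)\,\prod_{j=1}^n\Gamma\bigl(b_j(s)+c_j\bigr)\,\phi(s)\,x^{-s}\,ds ,
\end{equation}
with $\phi$ periodic and $W$-anti-invariant. The contiguity relations among such integrands define a $D_Z$-module $M(c)$, the \emph{nonabelian hypergeometric module} (Definition~\ref{def:M}).

The \emph{singular locus} $\Sing(M)$ of a coherent $D_Z$-module is the projection to $Z$ of its characteristic variety minus the zero section. Its complement is the largest open set on which $M$ is $\cO_Z$-coherent. Write $\Mbar(c)$ for $M(c)$ modulo its $\cO_Z$-torsion. This is the analogue of passing to the Weyl closure: it removes the apparent singularities, which holomorphic solutions do not see.

Given \emph{masses} $m\in\CC^p$, put $u_j(s):=b_j(s)+m_j$. The \emph{Bethe equations} at $x\in Z$ are
\begin{equation}\label{eq:Bethe}
u_1(s)\cdots u_n(s)\neq0,\qquad \prod_{j}u_j(s)^{b_j(\lambda)}=x^\lambda\quad\text{for all }\lambda\in Y.
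\end{equation}
Near a solution $(s,x)$, they are the critical equations in $s'$ of the potential
\begin{equation}\label{eq:Phi}
\Phi(s',x'):=\sum_j u_j(s')\Bigl(\log\frac{u_j(s')}{u_j(s)}-1\Bigr)-y(s'),
\qquad y:=\log(x'/x)\in(\ft^*)^W .
\end{equation}
This germ is invariant under the stabilizer $W_s$, so it descends to the smooth variety $\ft/W$. We call $s$ a \emph{vacuum} at $x$ if $\Phi(\cdot,x)$ is critical \emph{on $\ft/W$} at the image of $s$. For a solution on no root hyperplane this is automatic. Let $\nu_m(x)$ be the number of isolated vacua modulo $W$, counted with their Milnor numbers on $\ft/W$.

The massless counterpart of the set of vacua is the \emph{Coulomb cone} $\cC_x\subseteq\ft$, which is the support of an explicit Koszul complex (Definition~\ref{def:cone}). Every $s\in\cC_x$ satisfies
\begin{equation}\label{eq:mixed}
\begin{gathered}
\text{the $b_j$ that vanish on $s$ admit a linear relation with all coefficients positive,}\\
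\prod_{b_j(s)\neq0}b_j(s)^{b_j(\lambda)}=x^\lambda\quad\text{for all $\lambda\in Y$ killed by those $b_j$.}
\end{gathered}
\end{equation}
If no root vanishes on $s$, then \eqref{eq:mixed} is also sufficient. If no $b_j$ vanishes on $s$, then $s\in\cC_x$ exactly when $s$ is a vacuum for $m=0$ (Proposition~\ref{prop:cone}). Solutions on which some $b_j$ vanishes are called \emph{mixed branches}. The \emph{Coulomb locus} is
\[
\Delta:=\{x\in Z\mid \cC_x\not\subseteq\{0\}\}.
\]

Our first result, proven in Section~\ref{sec:rank}, holds for all parameters.

\begin{theorem}\label{thm:rank}
The module $M(c)$ is regular holonomic, $\Delta$ is closed, and $\Sing(M(c))\subseteq\Delta$. If $\Delta\neq Z$, then the rank $\rho$ of $M(c)$ does not depend on $c$. If moreover $1\in Z$, then $\rho$ is the alternating sum of volumes~\eqref{eq:rank}.
\end{theorem}

The inclusion can be strict (Example~\ref{ex:strict}). Our main result gives the exact answer. For generic $m$, for $P\in\CC[\ft]^W$, and for $x\notin\Delta$, consider the \emph{correlator}
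\begin{equation}\label{eq:corr}
\langle P\rangle(x):=\sum_{s}\frac{P(s)\,\varpi(s)^2}{u_1(s)\cdots u_n(s)\,\det\operatorname{Hess}\Phi(s,x)} .
\end{equation}
The sum runs over the vacua modulo $W$, and at a degenerate vacuum the term is read as a Grothendieck residue on $\ft/W$.

\begin{theorem}\label{thm:main}
Assume that $\Delta\neq Z$, and let $c$ and $m$ be generic. Then $\nu_m(x)\le\rho$ for all $x\in Z$, and the following are equivalent.
\begin{enumerate}
\item\label{it:smooth} The point $x$ is not in $\Sing(\Mbar(c))$.
\item\label{it:count} The equality $\nu_m(x)=\rho$ holds.
\item\label{it:corr} Every correlator $\langle P\rangle$ extends holomorphically to $x$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is proven in Section~\ref{sec:sing}. It makes no assumption on the behavior of $\Phi$ at infinity over $x$, and it allows continuous families of vacua at $x$. Condition~\eqref{it:count} is algebraic and can be tested without listing the mixed branches. Our last result, proven in Section~\ref{sec:HT}, compares it with the massless equations.

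\begin{theorem}\label{thm:HT}
Assume that $\Delta\neq Z$, and let $c$ be generic.
\begin{enumerate}
\item\label{it:line} If some irreducible component of $\cC_x$ is a line on which no $b_j$ vanishes identically, then $x\in\Sing(\Mbar(c))$.
\item\label{it:flavor} Suppose that there are distinct irreducible representations $L_1,\dots,L_l$, whose weights together span $\ft^*$, such that each $L_i$ occurs in $V$ at least $\dim L_i$ times. Then
\[
\Sing(\Mbar(c))=\Sing(M(c))=\Delta .
\]
\end{enumerate}
\end{theorem}

The hypothesis of \eqref{it:flavor} holds for every torus. It also holds for every representation of $\mathrm{GL}_k$ containing $k$ copies of $\CC^k$, as in the models for zero loci of homogeneous bundles on Grassmannians.

That singularities come from Coulomb branches is a principle due to Witten~\cite{Wit}, and for tori it was matched with the principal $A$-determinant by Morrison and Plesser~\cite{MP}. Hori and Tong~\cite{HT} derived it by physical arguments for a class of $U(k)$ models, keeping only the solutions of \eqref{eq:mixed} that avoid all root and weight hyperplanes. They checked the result against known Yukawa couplings. Lin and Romo~\cite{LR} note that an algorithm for the mixed components was available only for abelian $G$. Example~\ref{ex:wall} shows that for general $V$ the solutions on root hyperplanes cannot be discarded.

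For tori, Theorem~\ref{thm:main} recovers the fact that the number of critical points drops exactly on the principal $A$-determinant~\cite{Est,ABB}; see~\cite{MH} for related results on Euler integrals. Those results use fully generic exponents, which Weyl symmetry rules out here. The use of anti-invariants in an abelian model goes back to Hori and Vafa~\cite{HV}; see also~\cite{BCK,GS}. The Bethe equations and the correlators come from~\cite{NS,CCP}, and Picard--Fuchs operators are derived from correlators in~\cite{GJN}. Our proof compares K.~Saito's higher residue pairing~\cite{Sai} with the Bezoutian of Scheja and Storch~\cite{SS}. Higher residue pairings have also been applied to the differential equations of Feynman integrals~\cite{MiP}.

We do not determine the singular locus when $\Delta=Z$, and for special $c$ we prove only the inclusion in Theorem~\ref{thm:rank}.

\section{$A$-hypergeometric systems and nonabelian hypergeometric $D$-modules}\label{sec:def}

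In this section, we construct $M(c)$ from an $A$-hypergeometric system and identify its classical limit with the Jacobian module of $\Phi$ on $\ft/W$.

\begin{convention}\label{conv:A}
Let $B\colon\ft\to\CC^n$ be the map $s\mapsto(b_j(s))_j$, and set $d:=n-r$. Since $V$ is faithful, there is an exact sequence
\[
0\to Y\xrightarrow{B}\ZZ^n\xrightarrow{A}\ZZ^d\to0 .
\]
The degree $|v|:=\sum v_j$ factors through $A$, so the columns $a_j$ of $A$ lie on a hyperplane that misses the origin. The rowspan of $A$ is $\fa:=\{\gamma\in\CC^n\mid\sum\gamma_jb_j=0\}$. Splitting the weights of each $V_i$ into orbits gives an action of $W$ on $\{1,\dots,n\}$. The sequence above is then equivariant, and $\CC^p\subseteq\CC^n$ is fixed pointwise.
\end{convention}

Let $S$ be the span of the Laurent monomials $u^v$ with $Av\in\RR_{\ge0}A$, graded by $|v|$. Its degree zero part is $\cO(T^\vee)$, via $x^\lambda=u^{B\lambda}$. Denote by $S_Z$ and $S_x$ the restrictions of $S$ to $Z$ and to a point $x$. A splitting of $A$ gives $S\cong\cO(T^\vee)\otimes\CC[\RR_{\ge0}A\cap\ZZ^d]$. Thus $S_x$ is Cohen--Macaulay of dimension $d$ by Hochster's theorem, and it is finite over $\CC[u]$.

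The variety $\Spec S_x$ is the normalization of the closure $\overline{T_x}\subseteq\CC^n$ of the coset
\[
T_x:=\{u\in(\CC^*)^n\mid u^{B\lambda}=x^\lambda\text{ for all }\lambda\in Y\}.
\]
By the correspondence between orbits and faces, a point $u$ with zero set $I\subseteq\{1,\dots,n\}$ lies in $\overline{T_x}$ if and only if
\begin{equation}\label{eq:orbit}
\begin{gathered}
\text{some $\gamma\in\fa\cap\ZZ^n_{\ge0}$ has support $I$, and}\\
\prod_{j\notin I}u_j^{b_j(\lambda)}=x^\lambda\quad\text{for all $\lambda\in Y$ with $b_j(\lambda)=0$ for $j\in I$.}
\end{gathered}
\end{equation}

Let $c_1,\dots,c_p,\hbar$ be variables of degree one. For $\gamma\in\CC^n$, consider the commuting operators
\[
E_\gamma:=\sum_j\gamma_j\bigl(\hbar\,u_j\del_{u_j}+c_j-u_j\bigr)
\]
on $S[c,\hbar]$. If $\chi=\sum\gamma_jb_j$, then $[E_\gamma,x^\lambda]=\hbar\,\theta_\chi(x^\lambda)$, where $\theta_\chi$ is the vector field with $\theta_\chi(x^\lambda)=\chi(\lambda)x^\lambda$. In particular, $E_\gamma$ is $\cO(T^\vee)$-linear for $\gamma\in\fa$. Since $W$ fixes $Z$ pointwise, it acts $\cO(Z)$-linearly on the Koszul complex of these operators. With $\fa$ placed in degree one, we obtain a graded complex
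\[
K:=\bigl(S_Z[c,\hbar]\otimes\textstyle\bigwedge^\bullet\fa\bigr)^{\sgn},
\]
where the superscript denotes $W$-anti-invariants.

The vector fields $\theta_\chi$ with $\chi\in(\ft^*)^W$ trivialize the tangent bundle of $Z$. For such $\chi$, choose a $W$-invariant $\gamma$ with $\chi=\sum\gamma_jb_j$. The operator $\nabla_\chi$ that $E_\gamma$ induces on $H_0(K)$ does not depend on this choice.

\begin{definition}\label{def:M}
For $c\in\CC^p$, the \emph{nonabelian hypergeometric module} $M(c)$ is the specialization of $H_0(K)$ at $c$ and $\hbar=1$, with $\theta_\chi$ acting by $\nabla_\chi$.
\end{definition}

The monomial $u^v$ stands for the integrand $\prod_j\Gamma(b_j(s)+c_j+v_j)$, on which $E_\gamma$ acts as multiplication by $-\chi(s)$. This explains the link with \eqref{eq:MB}; no convergence statement about those integrals will be used. For a torus, $M(c)$ is the better behaved $A$-hypergeometric system of~\cite{BH}, written in Horn coordinates.

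Let $K(m)$ be the specialization of $K$ at $c=m$ and $\hbar=0$. It is the anti-invariant part of the Koszul complex of the functions $\gamma\cdot(m-u)$, $\gamma\in\fa$. These functions cut out the affine space $B\ft+m\cong\ft$, so the homology of $K(m)$ is a coherent sheaf on $Z\times\ft/W$. Write $K(m)_x$ for the restriction of the complex $K(m)$ to $x\in Z$.

\begin{proposition}\label{prop:local}
Let $(s,x)$ solve \eqref{eq:Bethe}. In an analytic neighborhood of the corresponding point of $Z\times\ft/W$,
\[
H_i(K(m))\cong H^{r-i}\bigl(\Omega^\bullet_{(Z\times\ft/W)/Z},\,d\Phi\wedge\bigr).
\]
For $i=0$, the isomorphism sends $f$ to $f(u(s'))\,ds'$. The analogous statement holds for $K(m)_x$.
\end{proposition}

\begin{proof}
Localizing at the orbit of $s$ replaces $W$ by $W_s$. Before taking anti-invariants, our complex computes the derived intersection in $Z\times(\CC^*)^n$ of the family $\{T_{x'}\}$ with $Z\times(B\ft+m)$, by resolving the latter. We may resolve the former instead. It is cut out locally by the $\ft^*$-valued function $\sum_j b_j\log(u_j/u_j(s))-y$, whose restriction to $B\ft+m$ is $d\Phi$. This gives the Koszul complex $\cO\otimes\bigwedge^\bullet\ft$ of $d\Phi$, equivariantly for $W_s$.

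Since $\bigwedge^i\ft\cong\bigwedge^{r-i}\ft^*\otimes\sgn$, its anti-invariant part is the complex of $W_s$-invariant relative forms with differential $d\Phi\wedge$. The group $W_s$ is generated by reflections. By Solomon's theorem~\cite{Sol}, the invariant forms are exactly the forms on the quotient.
\end{proof}

\section{Holonomicity, rank, and the Coulomb locus}\label{sec:rank}

In this section, we describe the Coulomb cones and prove Theorem~\ref{thm:rank}.

\begin{definition}\label{def:cone}
The \emph{Coulomb cone} $\cC_x$ is the preimage in $\ft$ of the support of $H_\bullet(K(0)_x)$. Thus $x\notin\Delta$ if and only if this homology is finite dimensional.
\end{definition}

\begin{proposition}\label{prop:cone}
Every $s\in\cC_x$ satisfies \eqref{eq:mixed}, and the converse holds if no root vanishes on $s$. If no $b_j$ vanishes on $s$, then $s\in\cC_x$ if and only if $s$ is a vacuum at $x$ for $m=0$.
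\end{proposition}

\begin{proof}
Before taking anti-invariants, the Koszul homology has support $B^{-1}(\overline{T_x})$. By \eqref{eq:orbit}, this is the set of solutions of \eqref{eq:mixed}. If no root vanishes on $s$, then $W_s$ is trivial, and taking anti-invariants does not change the analytic stalk. The last assertion follows from Proposition~\ref{prop:local}.
\end{proof}

For $w\in W$, let $F_w\subseteq\RR^d$ be the fixed space of $w$. Let $\vol_w$ be the normalized volume of $F_w\cap\operatorname{conv}(0,a_1,\dots,a_n)$ with respect to the lattice $F_w\cap\ZZ^d$. The formula announced in Theorem~\ref{thm:rank} is
\begin{equation}\label{eq:rank}
\rho=\frac1{|W|}\sum_{w\in W}\sgn(w)\,\det\bigl(1-w\mid\RR^d/F_w\bigr)\,\vol_w .
\end{equation}
The character that appears here is familiar from equivariant Ehrhart theory~\cite{Sta}.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Set $\hbar=1$, and consider the $D_{T^\vee}$-module $S/\sum_{\gamma\in\fa}E_\gamma S$. Pull it back along the map $(\CC^*)^n\to T^\vee$ given by $x^\lambda=z^{B\lambda}$. The substitution $u_j=-z_jt^{a_j}$ identifies the pullback, up to a twist by $z^c$, with the zeroth Euler--Koszul homology of the toric module $\CC[\RR_{\ge0}A\cap\ZZ^d]$. This is holonomic by~\cite{MMW}. It is regular because $A$ is homogeneous; see~\cite{Hot} and~\cite[\S4]{DMM}. The map $(\CC^*)^n\to T^\vee$ has a section, so $M(c)$ is a direct summand of an inverse image of a regular holonomic module. Hence it is regular holonomic.

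The complex $K(0)$ consists of finitely generated $\cO(Z)[u]^W$-modules that are flat over $\cO(Z)$. By Nakayama's lemma, the support of its homology has fiber $\cC_x/W$ over $x$. This support is a closed cone, so $\Delta$ is closed. If $\Delta=Z$ there is nothing more to prove, so assume that $U:=Z\smallsetminus\Delta$ is nonempty.

For $x\in U$, the complex $K(0)_x$ has length $d$ and finite dimensional homology. Its nonzero terms have depth $d$ over $S_x^W$. By the acyclicity lemma~\cite[Lemme~1.8]{PS}, it has no higher homology. Each graded piece of $K(0)$ is a bounded complex of vector bundles on $Z$, so the graded Euler characteristic $h(q)$ of $K(0)_x$ is the same for all $x\in Z$. It follows that $K(0)|_U$ resolves a graded vector bundle with Hilbert series $h(q)$. In particular, $h$ is a polynomial with nonnegative coefficients. Put $\rho:=h(1)$.

The terms of $K$ are free over $\CC[c,\hbar]$ and graded in nonnegative degrees. By the graded Nakayama lemma, $K|_U$ has no higher homology, and $c_1,\dots,c_p,\hbar$ is a regular sequence on $H_0(K)|_U$. Lifting homogeneous bases shows that
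\begin{equation}\label{eq:free}
\text{locally on $U$, the module $H_0(K)$ is free of rank $\rho$ over $\cO_U[c,\hbar]$.}
\end{equation}
Thus $M(c)|_U$ is a vector bundle of rank $\rho$ for every $c$.

If $1\in Z$, we may compute $h$ at $x=1$, where $W$ permutes the monomial basis of $S_1$. This gives
\[
h(q)=\frac1{|W|}\sum_{w\in W}\sgn(w)\det(1-qw\mid\RR^d)\sum_{a\in F_w\cap\RR_{\ge0}A\cap\ZZ^d}q^{|a|}.
\]
As $q\to1^-$, the inner sum is asymptotic to $\vol_w\,(1-q)^{-\dim F_w}$, and \eqref{eq:rank} follows.
\end{proof}

\section{Vacua and Brieskorn lattices}\label{sec:Brieskorn}

In this section, we expand the hypergeometric module around an isolated vacuum. The expansion is available even over points of $\Delta$.

\begin{notation}\label{not:N}
From now on, $U:=Z\smallsetminus\Delta$ is nonempty and $m$ is generic. Let $N$ be the specialization of $H_0(K)$ at $c=m$. It is an $\cO(Z)[\hbar]$-module equipped with the operators $\nabla_\chi$. Put $J:=N/\hbar N=H_0(K(m))$. Rescaling $u$ shows that $N/(\hbar-t)N\cong M(m/t)$ for $t\in\CC^*$.
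\end{notation}

\begin{proposition}\label{prop:vacua}
The module $J$ is generated by $\varpi$ over $\cO(Z)[\ft]^W$, and its support is the set of vacua. At a point $x\in U$, all vacua are isolated and $\nu_m(x)=\rho$. At every $x\in Z$, we have $\nu_m(x)\le\rho$.
\end{proposition}

\begin{proof}
Suppose that $u=Bs+m\in\overline{T_x}$ has a zero coordinate. The vector $\gamma$ in \eqref{eq:orbit} then gives $\gamma\cdot m=\gamma\cdot u=0$, which is impossible for generic $m$. Hence the quotient of $S_Z$ by the functions $\gamma\cdot(u-m)$, $\gamma\in\fa$, is generated over $\cO(Z)[\ft]$ by $(u_1\cdots u_n)^{-1}$. It is also finite over $\cO(Z)[\ft]$, so it is a quotient of that ring. Its anti-invariants are therefore generated by $\varpi$.

The description of the support follows from Proposition~\ref{prop:local}, and the statement over $U$ from \eqref{eq:free}. Finally, the sum of the Milnor numbers near an isolated critical point is conserved under deformation, so $\nu_m(x)\le\rho$ everywhere.
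\end{proof}

Let $\sigma_1,\dots,\sigma_r$ be coordinates on $\ft/W$. At an isolated vacuum, the \emph{residue pairing} of $a\,d\sigma$ and $a'\,d\sigma$ is the Grothendieck residue of $aa'\,d\sigma$ with respect to $\del\Phi/\del\sigma_1,\dots,\del\Phi/\del\sigma_r$. For $f,g\in J$ and $x\in U$, let $\langle f,g\rangle(x)$ be the sum over all vacua of the residue pairings of the invariant forms $f\,ds$ and $g\,ds/(u_1\cdots u_n)$. This is a nondegenerate holomorphic pairing on $J|_U$, and the correlator \eqref{eq:corr} is $\langle P\rangle=\langle P\varpi,\varpi\rangle$.

Now let $s$ be an isolated vacuum at an arbitrary point $x\in Z$. Let $\widehat\Omega^\bullet$ denote the relative forms on $Z\times\ft/W$, completed at the corresponding point. The \emph{formal Brieskorn lattice} and its connection are
\[
\cH_s:=\widehat\Omega^r[[\hbar]]\big/(\hbar\,d+d\Phi\wedge)\,\widehat\Omega^{r-1}[[\hbar]],
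\qquad \nabla_\chi:=\hbar\,\theta_\chi+\theta_\chi(\Phi).
\]
The partial derivatives of $\Phi(\cdot,x)$ form a regular sequence. Therefore $\cH_s$ is free over $\widehat\cO_{Z,x}[[\hbar]]$, of rank equal to the Milnor number. We use the following theorem, which holds for any deformation of an isolated critical point.

\begin{theorem}[K.~Saito~\cite{Sai}]\label{thm:Saito}
There is an $\widehat\cO_{Z,x}$-bilinear pairing $\Pi\colon\cH_s\times\cH_s\to\widehat\cO_{Z,x}[[\hbar]]$ that reduces to the residue pairing modulo $\hbar$ and satisfies
\[
\Pi(\hbar f,g)=\hbar\,\Pi(f,g)=-\Pi(f,\hbar g),\qquad
\hbar\,\theta_\chi\Pi(f,g)=\Pi(\nabla_\chi f,g)-\Pi(f,\nabla_\chi g).
\]
\end{theorem}

\begin{proposition}\label{prop:psi}
There is an $\cO(Z)[\hbar]$-linear map $\psi_s\colon N\to\cH_s$ that commutes with the $\nabla_\chi$ and reduces modulo $\hbar$ to $f\mapsto(u_1\cdots u_n)^{-1/2}f\,ds'$.
\end{proposition}

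\begin{proof}
We first work in the analogous quotient $\widetilde\cH$ formed on $\ft$ instead of $\ft/W$. By Solomon's theorem, $\cH_s=\widetilde\cH^{W_s}$. For $v\in\ZZ^n$, define the rational function
\[
[u]_v:=\prod_j\hbar^{v_j}\,\frac{\Gamma(u_j/\hbar+v_j)}{\Gamma(u_j/\hbar)} .
\]
With $\beta_{2k}$ the Bernoulli numbers, let
\[
\varepsilon:=\prod_j u_j^{-1/2}\exp\sum_{k\ge1}\frac{\beta_{2k}}{2k(2k-1)}\Bigl(\frac{\hbar}{u_j}\Bigr)^{2k-1}
\]
be the product of the Stirling series. Evaluate both at $u=u(s')$, expand in $\hbar$, and define a $\CC[\hbar]$-linear map $\psi\colon S[\hbar]\to\widetilde\cH$ by $\psi(u^v):=[u]_v\,\varepsilon\,ds'$. Raising $v_j$ by one multiplies $[u]_v$ by $u_j+\hbar v_j$. Hence, for $\chi=\sum\gamma_jb_j$,
\begin{equation}\label{eq:psiE}
\psi(E_\gamma u^v)=-\chi(s')\,[u]_v\,\varepsilon\,ds' .
\end{equation}

For $\lambda\in Y$, put $D_\lambda:=\hbar\,\del_\lambda+\del_\lambda\Phi$. Give $\hbar$ weight two, and give weight one to local coordinates centered at $(s,x)$. Since $\del_\lambda\Phi$ vanishes at $(s,x)$, the operator $D_\lambda$ raises weights, and its exponential converges:
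\[
(e^{D_\lambda}a)(s')=a(s'+\hbar\lambda)\,\exp\frac{\Phi(s'+\hbar\lambda,x')-\Phi(s',x')}{\hbar}.
\]
The functional equation of the Gamma function, applied to its Stirling series, gives
\[
e^{D_\lambda}\bigl([u]_v\,\varepsilon\bigr)=(x')^{-\lambda}\,[u]_{v+B\lambda}\,\varepsilon .
\]
The image of $e^{D_\lambda}-1$ lies in that of $D_\lambda$, which is zero in $\widetilde\cH$. Therefore $\psi(x^\lambda f)=(x')^\lambda\psi(f)$, and $\psi$ descends to an $\cO(Z)[\hbar]$-linear map on $S_Z[\hbar]$.

By \eqref{eq:psiE}, this map kills the image of $E_\gamma$ for $\gamma\in\fa$. It commutes with $\nabla_\chi$, because $\theta_\chi\Phi=-\chi(s')$ and $[u]_v\,\varepsilon$ does not depend on $x'$. Finally, it takes anti-invariant functions to $W_s$-invariant forms.
\end{proof}

Let $\psi_x\colon N\to\bigoplus_s\cH_s$ be the sum of these maps over the isolated vacua at $x$, taken modulo $W$. A finitely generated module surjects onto the sum of its localizations at isolated points of its support. By Proposition~\ref{prop:local}, it follows that
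\begin{equation}\label{eq:onto}
\text{$\psi_x$ is surjective modulo $\hbar$ and the maximal ideal of $x$.}
\end{equation}

Using \eqref{eq:free}, fix a nonempty affine open set $U'\subseteq U$ and elements $f_1,\dots,f_\rho\in N$ that form a basis over $\cO(U')[\hbar]$. The trace of the connection matrix in this basis has the form $\tau=\tau_0+\hbar\tau_1+\cdots$, where the $\tau_i$ are one-forms on $U'$.

\begin{proposition}\label{prop:trace}
On $U'$, we have $d\log\det\bigl(\langle f_i,f_j\rangle\bigr)=2\tau_1$.
\end{proposition}

\begin{proof}
For $x\in U'$, the $\psi_x(f_i)$ form a basis of $\bigoplus_s\cH_s$ by \eqref{eq:onto}. Let $\cG$ be their Gram matrix for the sum of the pairings $\Pi$. Theorem~\ref{thm:Saito} gives $\hbar\,d\log\det\cG=\tau(\hbar)-\tau(-\hbar)$. Now compare the coefficients of $\hbar$.
\end{proof}

\section{The singular locus of a nonabelian hypergeometric $D$-module}\label{sec:sing}

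In this section, we prove Theorem~\ref{thm:main}. We first express the singular locus in terms of pole orders. The \emph{pole order} of $f\in N$ along a prime divisor $H\subseteq Z$ is the largest pole order along $H\times\CC$ of its coordinates in the basis $f_1,\dots,f_\rho$.

\begin{proposition}\label{prop:poles}
The set $\Sigma:=\Sing(\Mbar(c))$ is the same for all generic $c$, and it is a union of divisorial components of $\Delta$. A point $x$ lies outside $\Sigma$ if and only if the elements of $N$ have bounded pole order along each prime divisor through $x$.
\end{proposition}

\begin{proof}
A basis over a dense open set embeds $\Mbar(c)$ in $\CC(Z)^\rho$. As $\Mbar(c)$ is $D_Z$-coherent, it is $\cO_Z$-coherent near a point exactly when its stalk there is finitely generated. Only finitely many divisors carry poles, and $Z$ is smooth. So the stalk is finitely generated exactly when the pole orders are bounded along each divisor through the point.

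Thus $\Sing(\Mbar(c))$ is a union of divisors, which lie in $\Delta$ by Theorem~\ref{thm:rank}. The components of $\Delta$ are defined over $\overline\QQ$, and any two generic parameters are conjugate under $\operatorname{Aut}(\CC/\overline\QQ)$. Hence $\Sigma$ does not depend on $c$.

The module $N$ is countably generated. For $t$ outside a countable set, the substitution $\hbar=t$ therefore preserves the pole orders of all generators, and $m/t$ is generic. The last assertion now follows from Notation~\ref{not:N}.
\end{proof}

The next result uses the residue pairing to detect non-isolated critical points. Let $\cO:=\CC\{\delta\}$ be the ring of convergent power series in one variable.

\begin{proposition}\label{prop:Bezout}
Let $\Phi\in\CC\{\delta,\sigma_1,\dots,\sigma_r\}$ and $R:=\CC\{\delta,\sigma\}/(\del_{\sigma_1}\Phi,\dots,\del_{\sigma_r}\Phi)$. Let $Q$ be $R$ modulo its $\delta$-torsion, and assume that $Q$ is nonzero and finite over $\cO$. For small $\delta\neq0$, let $\cG(\delta)$ be the Gram matrix of an $\cO$-basis of $Q$ for the residue pairing, summed over the critical points near the origin. Then $\cG^{-1}$ has entries in $\cO$, so $\ord_\delta\det\cG\le0$. If equality holds, then $R=Q$.
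\end{proposition}

\begin{proof}
Write $\del_{\sigma_i}\Phi(\sigma)-\del_{\sigma_i}\Phi(\sigma')=\sum_k g_{ik}\cdot(\sigma_k-\sigma'_k)$. Let $\Theta$ be the class of the Bezoutian $\det(g_{ik})$ in $Q\otimes_\cO R$. No completion of this tensor product is needed, since $Q$ is finite. By Cramer's rule, $\Theta$ is killed by each $\sigma_k-\sigma_k'$, and hence by $a\otimes1-1\otimes a$ for every $a\in R$. The map
\[
\kappa\colon\operatorname{Hom}_\cO(Q,\cO)\to R,\qquad \ell\mapsto(\ell\otimes1)\Theta,
\]
is therefore $R$-linear. In particular, its image is killed by the kernel of $R\to Q$.

For small $\delta\neq0$, the fiber of $Q$ is the whole Jacobian algebra of $\Phi$ near the origin, which is a zero-dimensional complete intersection. There the Bezoutian is the tensor dual to the residue pairing, by~\cite{SS} or by the Cauchy--Weil formula~\cite{Tsi}. So $\cG^{-1}$ is the matrix of the composition of $\kappa$ with $R\to Q$, and it has entries in $\cO$.

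If its determinant is a unit, then this composition is surjective. As $R$ is local, the image of $\kappa$ then contains a unit of $R$. Hence the kernel of $R\to Q$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality is part of Proposition~\ref{prop:vacua}. If $\rho=0$, all three conditions hold, so assume that $\rho>0$.

Suppose first that \eqref{it:count} holds. Every vacuum at a nearby point of $U$ is then close to an isolated vacuum at $x$. The sum of the residues near an isolated critical point is holomorphic in the parameters, which gives \eqref{it:corr}.

Next, by \eqref{eq:onto}, there are $g_1,\dots,g_\rho\in N$ whose images under $\psi_x$ form a basis over $\widehat\cO_{Z,x}[[\hbar]]$. They are linearly independent, so they form a basis of $N\otimes\CC(Z)(\hbar)$. Write $f\in N$ as $\sum_i a_ig_i$ with $a_i\in\CC(Z)(\hbar)$. Clearing denominators and applying $\psi_x$ shows that $a_i\in\widehat\cO_{Z,x}[[\hbar]]$. By faithful flatness of completion, the rational function $a_i$ is regular at $(x,0)$. It thus has no pole along $H\times\CC$ for any divisor $H$ through $x$. Proposition~\ref{prop:poles} now gives \eqref{it:smooth}.

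For the converses, choose a holomorphic arc $\eta\colon(\CC,0)\to(Z,x)$ with $\eta(\delta)\in U'$ for $\delta\neq0$. Pull back along $\eta$ the coordinate vectors of the elements of $N$. They span an $\cO[\hbar]$-submodule $\Lambda$ of $\cO[\delta^{-1}][\hbar]^\rho$, which contains the standard basis and is stable under the pulled back connection. Let $\Lambda_0\subseteq\cO[\delta^{-1}]^\rho$ be its image at $\hbar=0$. This is $J\otimes_{\cO(Z)}\cO$ modulo $\delta$-torsion. We claim that each of \eqref{it:smooth} and \eqref{it:corr} implies that
\begin{equation}\label{eq:claim}
\text{$\Lambda_0$ is finite over $\cO$, and its Gram determinant for $\langle\,,\rangle$ has order at least $0$.}
\end{equation}

Assume \eqref{it:corr}. Since $\varpi$ generates $J$, the pairing takes values in $\cO$ on $\Lambda_0$. It is nondegenerate for $\delta\ne0$, so $\Lambda_0$ lies in the lattice dual to $\cO^\rho$. This proves \eqref{eq:claim}.

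Assume instead \eqref{it:smooth}. By Proposition~\ref{prop:poles}, the poles in $\Lambda$ are bounded, so $\Lambda_0$ is finite. Let $k$ be the largest pole order along $\delta=0$ of a determinant of $\rho$ elements of $\Lambda$, and let $a$ be a determinant that attains it. Write $\eta^*\tau=\widetilde\tau\,d\delta$. The span of these determinants is stable under $\hbar\del_\delta+\widetilde\tau$. Hence $\hbar\,\del_\delta a/a+\widetilde\tau$ has no pole along $\delta=0$, which means that
\[
\widetilde\tau-k\hbar/\delta\in\cO[\hbar].
\]
Thus $\eta^*\tau_1$ has a logarithmic pole with residue $k$. By Proposition~\ref{prop:trace}, the Gram determinant of the standard basis has order $2k$. The determinant of a basis of $\Lambda_0$ has a pole of order $k_0\le k$. The Gram determinant of $\Lambda_0$ therefore has order $2k-2k_0\ge0$, and \eqref{eq:claim} holds again.

It remains to deduce \eqref{it:count} from \eqref{eq:claim}. The $\cO[\ft]^W$-module $\Lambda_0$ is finite over the henselian ring $\cO$. So it is the direct sum of its nonzero localizations $Q_1,\dots,Q_e$ at finitely many vacua at $x$. This sum is orthogonal for $\langle\,,\rangle$. By Proposition~\ref{prop:local}, each $Q_i$ is the Jacobian algebra $R_i$ of $\Phi(\cdot,\eta(\delta))$ at the corresponding vacuum, modulo $\delta$-torsion.

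The factor $u_1\cdots u_n$ in the pairing is a unit of $R_i$, so it does not affect the order of the Gram determinant. By Proposition~\ref{prop:Bezout}, each $Q_i$ has Gram determinant of order at most $0$. By \eqref{eq:claim}, all of these orders are $0$, and so $R_i=Q_i$. Hence each of these vacua is isolated, with Milnor number equal to the rank of $Q_i$. The ranks add up to $\rho$, so $\nu_m(x)=\rho$.
\end{proof}

\section{The Coulomb branch rule via vacua}\label{sec:HT}

In this section, we derive Theorem~\ref{thm:HT} from Theorem~\ref{thm:main} and give three examples.

\begin{proof}[Proof of Theorem~\ref{thm:HT}.\eqref{it:line}]
Let $s$ be a nonzero point of the line. Form the potential \eqref{eq:Phi} with $b_j(s')+tm_j$ in place of $u_j(s')$ and with $b_j(s)$ in place of $u_j(s)$. Let $\mathcal Y$ be the germ of its relative critical set in $Z\times\ft/W\times\CC$, at the point given by $x$, $s$, and $t=0$. It is cut out by $r$ equations, so $\dim\mathcal Y\ge\dim Z+1$. A point $(x',s',t)$ of $\mathcal Y$ has $s'\in\cC_{x'}$ if $t=0$. If $t\neq0$, then $s'/t$ is a vacuum at $x'$ for the masses $m$.

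We claim that $t$ vanishes on the fiber of $\mathcal Y$ over $x$. If not, curve selection gives an arc of vacua at the fixed point $x$ along which all $u_j$ have poles of the same positive order. Along this arc, \eqref{eq:Bethe} gives $\sum_j b_j\,d\log u_j=0$. Since $u-m\in B\ft$ and $\sum_j u_j$ is constant,
\[
\sum_j m_j\,d\log u_j=\sum_j u_j\,d\log u_j=d\sum_j u_j=0 .
\]
Taking residues yields $\sum_j m_j=0$, which contradicts the genericity of $m$.

The fiber over $x$ is therefore the germ of the line, and nearby fibers have dimension at most one. So the part of $\mathcal Y$ over $\Delta$ has dimension at most $\dim Z$, and points of $\mathcal Y$ over $U$ accumulate at the base point. These points have $t\neq0$, so they give unbounded vacua $s'/t$ at points $x'\in U$ that tend to $x$. This is impossible if $\nu_m(x)=\rho$. Now apply Theorem~\ref{thm:main}.
\end{proof}

For the second part, we need a dimension estimate.

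\begin{proposition}\label{prop:dim}
Under the hypothesis of Theorem~\ref{thm:HT}.\eqref{it:flavor}, for every $x\in Z$ the set
\[
\{(s,c)\in\ft\times\CC^p\mid Bs+c\in\overline{T_x}\}
\]
has dimension at most $p$.
\end{proposition}

\begin{proof}
Partition $\ft$ according to which weights of a common summand take equal values. Each part is open in a rational subspace $F$. Fix $s$ in such a part, and fix the zero set $I$ of $u=Bs+c$. It is enough to show that the possible $c$ form a set of codimension at least $\dim F$.

For each $i$, single out $\dim L_i$ summands isomorphic to $L_i$, and call them flavors. For each value $v$ taken at $s$ by a nonzero weight of $L_i$, put $q_{iv}:=\prod(v+c_k)$, where $k$ runs over the flavors of type $L_i$. The $q_{iv}$ are values of a monic polynomial of degree $\dim L_i$ at no more than $\dim L_i$ points. So the map from $\CC^p$ whose coordinates are the $q_{iv}$ and the non-flavor parameters is surjective with equidimensional fibers. We count conditions in these coordinates.

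The choice of $I$ fixes some of the coordinates, say $e$ of them: certain $q_{iv}$ are zero, and certain non-flavor parameters equal $-b_j(s)$. The other $q_{iv}$ are nonzero. All weights $b_j$ with $j\in I$ that fix the same coordinate agree on $F$. Hence the subspace $F'\subseteq F$ on which all $b_j$ with $j\in I$ vanish has codimension at most $e$.

For $\lambda\in F'\cap Y$, the equation in \eqref{eq:orbit} expresses a Laurent monomial in the nonzero $q_{iv}$ in terms of the non-flavor parameters. The exponent of $q_{iv}$ is a positive multiple of $b(\lambda)$, where $b$ is any nonzero weight of $L_i$ with $b(s)=v$; and $b(\lambda)=0$ if $q_{iv}=0$. Since the weights of the $L_i$ span $\ft^*$, the exponent vector vanishes only for $\lambda=0$. This gives $\dim F'$ further independent conditions, and $e+\dim F'\ge\dim F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HT}.\eqref{it:flavor}]
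Since $\Sigma\subseteq\Sing(M(c))\subseteq\Delta$, it suffices to take $x\notin\Sigma$ and show that $x\notin\Delta$. Regard $c$ as a set of variables. By Proposition~\ref{prop:dim}, a basis of the linear forms $\gamma\cdot(u-c)$, $\gamma\in\fa$, is a regular sequence in the Cohen--Macaulay ring $S_x[c]$. Let $R$ be the anti-invariant part of the quotient. It has Hilbert series $h(q)/(1-q)^p$, and
\[
H_i(K(0)_x)=\operatorname{Tor}_i^{\CC[c]}(R,\CC).
\]
It is therefore enough to show that $R$ is finitely generated over $\CC[c]$. We may assume that $R\neq0$. Then $R$ is a Cohen--Macaulay $\CC[\ft]^W[c]$-module of dimension $p$.

By Theorem~\ref{thm:main}, the fiber of $R$ at any generic $m$ has dimension at least $\rho$. By generic freeness, $R$ contains a graded free $\CC[c]$-submodule $R'$ of rank $\rho$. Since $h(1)=\rho$, the Hilbert series of $R/R'$ has a pole of order at most $p-1$ at $q=1$. In particular, $R/R'$ is a torsion $\CC[c]$-module. The $\CC[c]$-torsion of $R$ is a $\CC[\ft]^W[c]$-submodule that embeds in $R/R'$. It thus has dimension less than $p$, and it vanishes because $R$ is unmixed.

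Consider the finitely generated graded $\CC[c]$-modules $R''$ with $R'\subseteq R''\subseteq R$. The $(p-1)$-dimensional multiplicity of $R''/R'$ is an integer, bounded in terms of the Hilbert series of $R/R'$. Choose $R''$ so that it is maximal. Then $R$ and $R''$ agree at all primes of $\CC[c]$ of height one. Hence $R$ lies in the reflexive hull of $R''$, which is finitely generated.
\end{proof}

In the examples, $G=\mathrm{GL}_2$ and $Z=\CC^*$. Near a solution of \eqref{eq:Bethe} with $s_1=s_2$, the function $(s_1'-s_2')^2$ is a coordinate on $\ft/W$. For $m=0$, such a solution is therefore a vacuum if and only if
\begin{equation}\label{eq:wall}
\sum_j b_j(1,-1)^2/b_j(1,1)=0 .
\end{equation}

\begin{example}
Let $V=(\CC^2)^{\oplus7}\oplus(\det^{-1})^{\oplus7}$, the model for the Pfaffian and Grassmannian threefolds in~\cite{HT}. There are no nonzero mixed branches, and \eqref{eq:mixed} gives $s_2=\zeta s_1$ and $x=-(1+\zeta)^{-7}$ with $\zeta^7=1$. The solution with $\zeta=1$ fails \eqref{eq:wall}. By Theorem~\ref{thm:HT}, for generic $c$ the singular locus is
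\[
\{x\mid 1-57x-289x^2+x^3=0\}.
\]
This is the polar locus of the Yukawa coupling quoted in~\cite[(2.27)]{HT}. The point $x=-2^{-7}$ lies on the principal $A$-determinant, but it is not singular for any $M(c)$.
\endrk
\end{example}

\begin{example}\label{ex:wall}
Let $V=(\CC^2)^{\oplus2}\oplus(\CC^2\otimes\det^{-2})^{\oplus6}\oplus\det^{\oplus16}$. Again there are no nonzero mixed branches. With $t=s_1/s_2$, the two equations \eqref{eq:mixed} are compatible when $t(t+2)^3=\pm(2t+1)^3$, that is, when
\[
(t-1)^3(t+1)(t^4+14t^3+24t^2+14t+1)=0 .
\]
The root $t=-1$ is excluded because $\det$ vanishes there. The root $t=1$ satisfies \eqref{eq:wall}, since $4-12/3=0$. Hence $x=2^{16}/3^{18}$ lies in $\Sing(\Mbar(c))$ for generic $c$.

For the other roots, $w:=t+t^{-1}=-7\pm3\sqrt3$ and $x^2=(w+2)^{16}/(2w+5)^{18}$. This number has norm $2^{16}/3^{54}$ over $\QQ$, so it differs from $2^{32}/3^{36}$. Thus $x=2^{16}/3^{18}$ is a singular point whose only Coulomb line lies on the root hyperplane. It would be missed by discarding the solutions with $s_1=s_2$.
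\endrk
\end{example}

\begin{example}\label{ex:strict}
Let $V=\CC^2\oplus(\CC^2)^*$. By Proposition~\ref{prop:cone}, $\Delta=\{-1\}$ and $\cC_{-1}=\ft$. The Bethe equations $(s_a+m_1)/(m_2-s_a)=x$ force $s_1=s_2$. There $\Phi$ has nondegenerate Hessian on $\ft$, so there are no vacua and $\rho=0$. Thus $\Mbar(c)=0$, and some hypothesis is needed in both parts of Theorem~\ref{thm:HT}. In fact $M(c)=0$ for generic $c$, since it is the exterior square of a line bundle on $Z\smallsetminus\{-1\}$.
\endrk
\end{example}

\end{document}
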